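\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\def\bZ{\mathbb{Z}}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bT{\mathbb{T}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\bi{\mathbf{i}}
\def\Mbar{\overline{\mathcal{M}}}
\def\vir{\mathrm{vir}}
\DeclareMathOperator{\CT}{CT}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Mirror maps and disk counts for $K_Y$]{Mirror maps and disk counts for $K_Y$\\ without the mirror theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Chan, Lau and Tseng that, for the canonical bundle $K_Y$ of a compact toric Fano manifold, the SYZ map built from genus 0 open Gromov-Witten invariants is inverse to a mirror map defined by periods. Neither the toric mirror theorem nor GKZ systems are used. Writing the SYZ mirror as $uv=f$, we identify each coefficient in the constant term of $f^k-1$ with an Euler number, which is a polynomial in $k$ divisible by $k^2$ for dimension reasons. Hence $\log f$ has no constant term, and the periods can be read off on explicit cycles.
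\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $Y$ be a compact toric Fano manifold of dimension $n-1$. Let $w_1,\ldots,w_{m-1}\in\bZ^{n-1}$ be the primitive generators of the rays of its fan, $D_1,\ldots,D_{m-1}$ the corresponding divisors, and $D=\sum_i D_i$. The total space $X=K_Y$ is a toric Calabi-Yau $n$-fold. Its rays are generated by $(w_i,1)$ for $0\leq i\leq m-1$, where $w_0=0$ corresponds to the zero section $D_0$. Put $l=m-n$, fix a nef basis $p_1,\ldots,p_l$ of $H^2(X;\bZ)=H^2(Y;\bZ)$ with dual basis $\gamma_1,\ldots,\gamma_l$, and set $Q^a_i=D_i\cdot\gamma_a$. We write $q_1,\ldots,q_l$ for the complexified K\"ahler parameters and $q^\alpha=\prod_a q_a^{p_a\cdot\alpha}$.

The mirror family of $X$ consists of the hypersurfaces
$$\check X_y=\Big\{(u,v,z)\in\bC^2\times(\bC^\times)^{n-1}\ \Big|\ uv=\sum_{i=0}^{m-1}A_iz^{w_i}\Big\},\qquad y_a=\prod_{i=0}^{m-1}A_i^{Q^a_i},$$
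with the volume forms
$$\check\Omega_y=\mathrm{Res}\,\frac{\Omega_0\wedge du\wedge dv}{uv-\sum_iA_iz^{w_i}}=\Omega_0\wedge\frac{du}{u},\qquad \Omega_0=\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_{n-1}}{z_{n-1}}.$$
Up to rescaling $u$ and $z$, the pair $(\check X_y,\check\Omega_y)$ depends on the $A_i$ only through $y$. A mirror map is a map $y\mapsto q$ whose components are exponentials of periods of $\check\Omega_y$.

A candidate for its inverse comes from counting disks. Let $L\subset X$ be a Lagrangian torus fiber of the moment map, $\beta_0,\ldots,\beta_{m-1}\in\pi_2(X,L)$ the basic disk classes, and $n_\beta$ the one-pointed genus 0 open Gromov-Witten invariants of Fukaya-Oh-Ohta-Ono \cite{FOOO10}. Set
$$\delta_i(q)=\sum_{\alpha\in H_2^{\mathrm{eff}}(X;\bZ)\setminus\{0\}}n_{\beta_i+\alpha}\,q^\alpha.$$

\begin{defn}[\cite{CLL12,CLT13}]
The {\em SYZ map} $y=\phi(q)$ has components
$$y_a=q_a\prod_{i=0}^{m-1}(1+\delta_i(q))^{Q^a_i},\quad a=1,\ldots,l.$$
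\end{defn}

Following a prediction of Gross and Siebert \cite{GS11}, Chan, Lau and Leung \cite{CLL12} conjectured that $\phi$ inverts a mirror map. The purpose of this paper is to give a simpler proof of the following result, the main theorem of \cite{CLT13}.

\begin{thm}[Chan-Lau-Tseng]\label{thm:main}
Let $X=K_Y$ with $Y$ a compact toric Fano manifold. The series $\delta_i$ converge near $q=0$. For all small $q\in(\bC^\times)^l$ with $\check X_{\phi(q)}$ smooth, there are linearly independent classes $\Gamma_1,\ldots,\Gamma_l\in H_n(\check X_{\phi(q)};\bC)$ such that
$$q_a=\exp\left(-\int_{\Gamma_a}\check\Omega_{\phi(q)}\right),\quad a=1,\ldots,l.$$
They are represented by cycles which vary continuously with $(\log q_1,\ldots,\log q_l)$ and have constant coefficients.
\end{thm}

Smoothness is not an extra hypothesis, since it holds at every point of the complex moduli space used in \cite{CLT13}.

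The original proof begins with Chan's formula \cite{C11}, which converts the open invariants into closed invariants of $\bP(K_Y\oplus\cO_Y)$. These are computed by the toric mirror theorem \cite{G98,LLY99}. The answer is shown to satisfy a GKZ hypergeometric system, and the cycles come from the fact that periods span the solutions of that system. This last step uses the rank of the system, Morse theory for Laurent polynomials, and results on the Gauss-Manin connection. The extension to toric Calabi-Yau orbifolds \cite{CCLT16} and the computation of the $\delta_i$ by Seidel elements \cite{CLLT17} also depend on mirror theorems.

A second known route, the closest to ours, concerns the Laurent polynomial
\begin{equation}\label{eq:f}
f=1+\delta_0(q)+\sum_{i=1}^{m-1}C_iz^{w_i},\qquad\text{where }\prod_{i=1}^{m-1}C_i^{Q^a_i}=q_a.
\end{equation}
We will see that $\delta_i=0$ for $i\geq1$, so $\check X_{\phi(q)}=\{uv=f\}$. Let $\CT$ denote the constant term in $z$. The {\em normalization condition} of Gross and Siebert \cite{GS11,GS14} is
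\begin{equation}\label{eq:norm}
\CT\log f=0.
\end{equation}
Lau \cite{L15} deduced \eqref{eq:norm} from the hypergeometric formula of \cite{CCLT16}, and so from the mirror theorem. Ruddat and Siebert \cite{RS20} showed, for general toric degenerations, that normalization makes the parameters of the family canonical coordinates.

We prove \eqref{eq:norm} directly, as follows. For a class $\alpha$ with $D\cdot\alpha=d$, the space of rational curves through a general point of $Y$ has virtual dimension $d-2$. It carries a bundle $V$ of rank $2$ and a bundle $E$ of rank $d$. Every monic polynomial of degree $k$ gives a section of $E\otimes\cO(k)$ on $\bP(V\oplus\cO)$. When the roots are distinct, the zeros of this section are indexed by the ways of assigning a term of $f$ to each root, and so the Euler number is the coefficient of $q^\alpha$ in $\CT f^k$. On the other hand, the top two Chern classes of $E$ contribute nothing, so the Euler number is a polynomial in $k$ divisible by $k^2$. Differentiating at $k=0$ gives \eqref{eq:norm}. The periods are then computed on cycles swept out by tori.

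Like \cite{CLT13}, we use Chan's formula to pass from disks to closed curves. That formula compares two Kuranishi structures and evaluates neither side. Apart from it and the classification of disks in \cite{CO06}, we need only general tools: virtual localization (once, with a single contributing fixed locus), the splitting property of virtual classes, and the excess intersection formula.

Several of the ideas have precedents. The total space of $V$ is a based version of Givental's graph space \cite{G98}, of the kind used by Braverman \cite{Br04}. That comb-shaped curves account for mirror transformations goes back to Bertram \cite{Be00} and Gathmann \cite{Ga02,Ga03}, and we follow Gathmann in working inside the space of maps to projective space. Tonkonog \cite{T18} interpreted constant terms of powers of a monotone disk potential as closed invariants. Van Garrel and Siebert \cite{vGS26} use polynomiality in a contact order $k$, and evaluation at $k=0$, for the nonconstant terms of the logarithm of a wall function of $K_{\bP^2}$. Finally, our cycles are an elementary version of the tropical cycles of \cite{RS20}, and the averages of $\log f$ below are the complex Ronkin function used there; see also \cite{MOY01} for the relation with Mahler measure. What we believe to be new is the proof of \eqref{eq:norm}.

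Section~\ref{sec:euler} computes $\CT f^k$. Section~\ref{sec:norm} deduces \eqref{eq:norm} and the convergence of the SYZ map. Section~\ref{sec:periods} constructs the cycles and finishes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:discussions} contains some closing comments.

\section{Computing open GW invariants via Euler classes}\label{sec:euler}

In this section we write $n_{\beta_0+\alpha}$ as an integral over a space of curves in $Y$, and then find products of these integrals inside a single Euler number. The outcome is Theorem~\ref{thm:powers}.

\subsection{From disks to curves in $Y$}

By Cho-Oh \cite{CO06}, a nonconstant holomorphic disk bounded by $L$ has Maslov index at least $2$, with equality only for the basic disks. A basic disk of class $\beta_i$ meets only the $i$-th toric divisor, and $n_{\beta_i}=1$. Since $c_1(X)=0$, a stable disk of class $\beta_i+\alpha$ is a basic disk of class $\beta_i$ with spheres attached. All nonconstant spheres lie in $D_0$, because $K_Y$ is negative. Hence $\delta_i=0$ for $i\geq1$. For $i=0$ we use the following comparison.

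\begin{thm}[Theorem 1.1 in \cite{C11}]\label{thm:chan}
Let $Z=\bP(K_Y\oplus\cO_Y)$, with fiber class $h$. For every nonzero effective class $\alpha$ of $Y=D_0\subset Z$,
$$n_{\beta_0+\alpha}=\int_{[\Mbar_{0,1}(Z,h+\alpha)]^{\vir}}ev^*[pt].$$
\end{thm}

We take virtual classes of closed curves in the algebraic sense, as is permitted by \cite{LT99}. Let $T=Y\setminus D$ be the open torus and $o\in T$ its identity. For a nonzero effective class $\alpha$, put $d=D\cdot\alpha$ and
$$M_\alpha=ev^{-1}(o)\subset\Mbar_{0,1}(Y,\alpha),\qquad [M_\alpha]^{\vir}=o^![\Mbar_{0,1}(Y,\alpha)]^{\vir}.$$
Thus $M_\alpha$ parametrizes stable maps $g:(B,x)\to(Y,o)$, and it has virtual dimension $d-2$. Translation identifies it, together with its virtual class, with the fiber of $ev$ over any other point of $T$.

A section of $g^*K_Y$ vanishes on noncontracted components and is constant on contracted ones. Therefore
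\begin{equation}\label{eq:neg}
H^0(B',g^*K_Y)=0\quad\text{for every connected noncontracted subcurve }B'\subset B.
\end{equation}
By \eqref{eq:neg} and Riemann-Roch, the spaces
$$V_\alpha=H^0(B,\cO(x)),\qquad E_\alpha=H^1(B,g^*K_Y(-x))$$
form vector bundles on $M_\alpha$ of ranks $2$ and $d$. The bundle $V_\alpha$ is an extension of the tangent line $T_xB$ by the constants, so $c(V_\alpha)=1-\psi$, where $\psi$ is the cotangent class at $x$.

\begin{lem}\label{lem:n}
We have $\displaystyle n_{\beta_0+\alpha}=\int_{[M_\alpha]^{\vir}}\frac{c(E_\alpha)}{1-\psi}$.
\end{lem}

\begin{proof}
Let $\bC^\times$ scale the fibers of $Z$, with weight $\lambda$ normal to $D_0$. By virtual localization \cite{GP99}, the integral in Theorem~\ref{thm:chan} is the sum over the fixed loci of the integrals of $ev^*[pt]/e(N^{\vir})$. Represent $[pt]$ by the point over $o$ of the section at infinity $D_\infty$.

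We have $D_\infty\cdot(h+\alpha)=1$, and the normal bundle of $D_\infty\cong Y$ is $\cO(D)$. Any map $\bC\to T$ is constant, so a nonconstant map $\bP^1\to Y$ through $o$ meets $D$ at least twice. A fixed stable map whose marked point goes to the chosen point therefore consists of the fiber over $o$, covered once, together with a stable map $(B,x)\to(D_0,o)$ of class $\alpha$. So the integral reduces to one over $[M_\alpha]^{\vir}$, and the point class leaves a factor $-\lambda$.

In $N^{\vir}$, the vector fields on the fiber contribute the weights $\lambda$ and $-\lambda$, smoothing the node contributes $\lambda-\psi$, and the obstructions are $E_\alpha$ with weight $\lambda$. Thus
$$n_{\beta_0+\alpha}=\int_{[M_\alpha]^{\vir}}\frac{(-\lambda)\sum_i\lambda^{d-i}c_i(E_\alpha)}{\lambda(-\lambda)(\lambda-\psi)}.$$
Now set $\lambda=1$.
\end{proof}

\subsection{The section attached to a polynomial}

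Fix $\alpha$ and write $V=V_\alpha$ and $E=E_\alpha$. We use the same letters for the total space of $V$ and for pullbacks of $E$. Let $s$ be the section of $K_Y^{-1}$ with divisor $D$, and write $s$ also for $g^*s$. It is invertible near $x$.

Let $P\in\bC[t]$ have degree at most $k$. For $\tau\in V$, the quotient $P(\tau)/s$ is a section of $g^*K_Y(kx)$ near $x$. Define $\sigma_P(\tau)$ to be its image under the coboundary map
$$H^0\big(B,\,g^*K_Y(kx)/g^*K_Y(-x)\big)\longrightarrow H^1(B,g^*K_Y(-x)).$$
This gives a section $\sigma_P$ of $E$ over $V$, linear in $P$. Since $H^0(B,\cO(-x))=0$, the long exact sequence shows that
\begin{equation}\label{eq:crit}
\sigma_P(\tau)=0\iff P(\tau)=\rho s\ \text{ for some }\rho\in H^0(B,g^*K_Y(kx)).
\end{equation}
The same holds for families over any affine base, because $E$ commutes with base change.

Call the component $B_0$ containing $x$ the {\em handle} of $B$, and call the connected components of $\overline{B\setminus B_0}$ the {\em teeth}. By stability, no tooth is contracted to a point. The function $\tau$ is constant on each tooth. If $\tau$ is nonconstant, we use it to identify $B_0\setminus\{x\}$ with $\bC$. Let $S$ be the divisor on $B_0$ obtained by adding the nodes to the divisor of $s|_{B_0}$.

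\begin{lem}\label{lem:zeros}
Let $P$ be monic of degree $k\geq1$.
\begin{enumerate}
\item[(a)] If $\tau$ is constant, then $\sigma_P(\tau)=0$ if and only if $P(\tau)=0$.
\item[(b)] If $\tau$ is nonconstant, then $\sigma_P(\tau)=0$ if and only if $S\leq\operatorname{div}P$ on $\bC$.
\item[(c)] $\sigma_{t^k}(\tau)=0$ only for $\tau=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use \eqref{eq:crit} and \eqref{eq:neg}. In (a), $\rho$ is regular at $x$, hence zero. In (b), $\rho$ must vanish on the teeth, so it exists exactly when $P(\tau)/s$ is regular on $B_0\setminus\{x\}$ and vanishes at the nodes. For (c), it remains to note that the support of $S$ has at least two points: a noncontracted handle meets $D$ in two points at least, and a contracted handle has at least two nodes.
\end{proof}

Compactify $V$ to the bundle of lines $\overline V=\bP(V\oplus\cO)$. Let $[V]^{\vir}$ and $[\overline V]^{\vir}$ be the flat pullbacks of $[M_\alpha]^{\vir}$; they have dimension $d$. Define the Euler number
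\begin{equation}\label{eq:nu}
\nu_\alpha(k)=\int_{[\overline V]^{\vir}}c_d\big(E\otimes\cO(k)\big).
\end{equation}
Let $P=\sum_rP_rt^r$ be monic of degree $k\geq1$. The expression $\sum_rP_r\mu^{k-r}\sigma_{t^r}(\tau)$ is homogeneous of degree $k$ in $(\tau,\mu)\in V\oplus\cO$, so it extends $\sigma_P$ to a section of $E\otimes\cO(k)$ on $\overline V$. By Lemma~\ref{lem:zeros}(c), the extension has no zeros on $\{\mu=0\}$. Hence $\nu_\alpha(k)$ is the degree of the Euler class of $E$ on $[V]^{\vir}$, localized to the zeros of $\sigma_P$.

\subsection{Computation via distinct roots}

Take $P=\prod_{j=1}^k(t-t_j)$ with the $t_j$ distinct, and consider a zero of $\sigma_P$ at which $\tau$ is nonconstant. By Lemma~\ref{lem:zeros}(b), $S$ is reduced and supported on the roots. So there are disjoint subsets $I,J\subset\{1,\ldots,k\}$ such that:
\begin{enumerate}
\item[(i)] the handle meets $D$ exactly at the points $t_j$ with $j\in I$, and at $t_j$ it meets a single divisor $D_{i_j}$, transversally;
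\item[(ii)] the teeth $(B_j,x_j)$, of classes $\alpha_j\neq0$, are attached at the points $t_j$ with $j\in J$, and these points map into $T$.
\end{enumerate}
By (i) we know the zeros and poles of each coordinate of $T$ along the handle. As $g(\infty)=o$, this forces
\begin{equation}\label{eq:handle}
g|_{B_0}(t)=\prod_{j\in I}(t-t_j)^{w_{i_j}},\qquad\sum_{j\in I}w_{i_j}=0,
\end{equation}
where $t\mapsto t^w$ is the one-parameter subgroup of $T$ given by $w$. Treat the $C_i$ as variables, so that $q^\alpha=\prod_{i\geq1}C_i^{D_i\cdot\alpha}$. The conditions that $\sum_{j\in I}w_{i_j}=0$ and that $g$ has class $\alpha$ then combine into
\begin{equation}\label{eq:labels}
\prod_{j\in I}C_{i_j}z^{w_{i_j}}\prod_{j\in J}q^{\alpha_j}=q^\alpha.
\end{equation}

Conversely, take data $(I,J,(i_j),(\alpha_j))$ satisfying \eqref{eq:labels}. Attaching arbitrary teeth of classes $\alpha_j$ to the handle \eqref{eq:handle} gives a compact family of zeros
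$$F\cong\prod_{j\in J}M_{\alpha_j}.$$
The handle is unstable only when $I=\emptyset$ and $J=\{j\}$. To these data we assign instead the locus $F=\{\tau\equiv t_j\}\cong M_\alpha$, which accounts for the zeros in Lemma~\ref{lem:zeros}(a). The zero set of $\sigma_P$ is then the disjoint union of the finitely many loci $F$.

To find the contribution of $F$ we use two standard facts.
\begin{itemize}
\item {\em Excess intersection} (\cite[Theorem 6.3]{F98}; \cite{V89} for stacks). Suppose that a section of $E$ on a smooth Deligne-Mumford stack $V'$ has smooth zero scheme $\iota:F'\hookrightarrow V'$, with normal bundle $\cN$. Then its localized Euler class acts on the cycle classes of any closed substack of $V'$ as $c_{\mathrm{top}}(E/\cN)\cap\iota^!$.
\item {\em Splitting} \cite{B97}. The Gysin pullback of the virtual class of stable maps to a boundary stratum where given nodes persist is the product of the virtual classes of the pieces, pulled back along one diagonal of $Y$ for each node.
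\end{itemize}

\begin{lem}\label{lem:local}
The locus $F$ contributes $\prod_{j\in J}n_{\beta_0+\alpha_j}$ to $\nu_\alpha(k)$.
\end{lem}

\begin{proof}
Ample bundles on toric manifolds are very ample, so we may embed $Y\subset\bP^N$ with $K_Y=\cO(-1)$ and $s$ a coordinate. Replacing $(Y,\alpha)$ by $(\bP^N,d)$ gives a smooth stack $V'\supset V$. The bundle $E$, the section $\sigma_P$, the criterion \eqref{eq:crit} and Lemma~\ref{lem:zeros}(a),(b) all extend to $V'$.

Suppose first that $F=\{\tau\equiv t_j\}$. The derivative of $\sigma_P$ along the fibers of $V$ is $P'(t_j)\sigma_t$, which is injective by Lemma~\ref{lem:zeros}(c). So near $F$ the zero scheme of $\sigma_P$ in $V'$ is the section $\tau\equiv t_j$, whose normal bundle on $F$ is $V_\alpha$. The excess formula and Lemma~\ref{lem:n} give $n_{\beta_0+\alpha}$.

Now let $\tau$ be nonconstant on $F$. Consider the boundary stratum of $V'$ on which the nodes $x_j$, $j\in J$, persist. Its normal bundle is $\bigoplus_{j\in J}T_{x_j}B_j$, because $d\tau$ trivializes $T_{x_j}B_0$. It is smooth over the space of handles, because evaluation maps to $\bP^N$ are smooth. A handle consists of $|J|$ points of $\bC$ and $N+1$ polynomials in $t$ with prescribed top coefficients, one of which is $s$. Hence the positions of the $|J|$ nodes and of the $|I|$ zeros of $s$ are part of a coordinate system on the stratum. Let $\iota:F'\hookrightarrow V'$ be the smooth locus where these positions equal the $t_j$. On $F$, its normal bundle satisfies
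\begin{equation}\label{eq:cN}
c(\cN)=\prod_{j\in J}(1-\psi_j).
\end{equation}

We claim that $F'$ is the zero scheme of $\sigma_P$ near $F$. The section vanishes on $F'$ by Lemma~\ref{lem:zeros}(b), and $F'$ is smooth, so it suffices to compare tangent spaces. Consider a deformation in $V'$ of a point of $F$, over $\bC[\varepsilon]/(\varepsilon^2)$, on which $P(\tau)=\rho s$. For $j\in I$, the zero of $s$ near $t_j$ remains a root of $P$, and so it does not move. For $j\in J$, write the deformed node as $\xi\zeta=\varepsilon b$, where $\xi$ restricts to $\tau-t_j$ on the handle and $\zeta$ is a coordinate on the tooth. Then $\tau=t_j+\xi+\varepsilon\chi(\xi,\zeta)$ with $\chi$ regular. On $B_j\setminus\{x_j\}$, both $\tau-t_j$ and $\rho$ vanish modulo $\varepsilon$, so we may write $\tau=t_j+\varepsilon\tau_j$ and $\rho=\varepsilon\rho_j$. We obtain
$$\tau_j=b/\zeta+\chi(0,\zeta)\ \text{ near }x_j,\qquad P'(t_j)\,\tau_j=\rho_js.$$
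Thus $\tau_j\in V_{\alpha_j}$ and $\sigma_t(\tau_j)=0$. By Lemma~\ref{lem:zeros}(c), $\tau_j=0$. So $b=0$ and $\chi(0,0)=0$, which means that the node persists and stays at $t_j$. This proves the claim.

Next we compute $\iota^![V]^{\vir}$. Our handle is unobstructed as a based map to $Y$: the vector fields of $T$ generate $g^*T_Y$ generically on $B_0$, so $H^1(B_0,g^*T_Y(-x))=0$. By \eqref{eq:handle}, the $|I|+|J|$ positions form a full coordinate system on the space of nearby handles in $Y$. Restricting to the stratum by the splitting property, and then fixing the positions, leaves one handle and teeth attached at fixed points of $T$. Hence
\begin{equation}\label{eq:split}
\iota^![V]^{\vir}=\prod_{j\in J}[M_{\alpha_j}]^{\vir}\quad\text{on }F.
\end{equation}

Finally, restriction to the handle gives an exact sequence on $F$,
$$0\to\bigoplus_{j\in J}E_{\alpha_j}\to E\to H^1(B_0,g^*K_Y(-x))\to0,$$
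whose last term is a trivial bundle. By \eqref{eq:cN}, \eqref{eq:split} and the excess formula, $F$ contributes
$$\prod_{j\in J}\int_{[M_{\alpha_j}]^{\vir}}\frac{c(E_{\alpha_j})}{1-\psi_j},$$
and we conclude by Lemma~\ref{lem:n}.
\end{proof}

\begin{thm}\label{thm:powers}
For every integer $k\geq1$, we have the identity of formal series
$$\CT f^k=1+\sum_{\alpha\in H_2^{\mathrm{eff}}(Y;\bZ)\setminus\{0\}}\nu_\alpha(k)\,q^\alpha.$$
\end{thm}

\begin{proof}
To expand $f^k$, we choose from the $j$-th factor a term $C_{i_j}z^{w_{i_j}}$, a term $n_{\beta_0+\alpha_j}q^{\alpha_j}$, or the term $1$. Let $I$ and $J$ record the choices of the first and second kinds. A choice contributes to $\CT f^k$ exactly when \eqref{eq:labels} holds for some class $\alpha$, and that class is effective by \eqref{eq:handle}. The empty choice gives $1$. The choices with a given $\alpha\neq0$ correspond to the loci $F$, and their coefficients add up to $\nu_\alpha(k)$ by Lemma~\ref{lem:local}.
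\end{proof}

\section{Normalization and the SYZ map}\label{sec:norm}

In this section we extract \eqref{eq:norm} from Theorem~\ref{thm:powers}, first for formal series and then for functions.

\begin{thm}\label{thm:norm}
As a formal series in $q$, we have $\CT\log f=0$.
\end{thm}

\begin{proof}
Fix $\alpha\neq0$ and let $H=c_1(\cO(1))$. By \eqref{eq:nu},
$$\nu_\alpha(k)=\sum_{i=0}^dk^{d-i}\int_{[\overline V]^{\vir}}c_i(E)H^{d-i}.$$
Both $E$ and $[\overline V]^{\vir}$ are pulled back from $M_\alpha$, whose virtual dimension is $d-2$. So the terms $i=d-1$ and $i=d$ vanish, and this polynomial in $k$ has no linear term.

Give each $C_i$ degree $1$. Then $q^\alpha$ has degree $d$, and every term of $f-1$ has positive degree. Writing $[q^\alpha]$ for the coefficient of $q^\alpha$, Theorem~\ref{thm:powers} says that
$$\nu_\alpha(k)=\sum_{r=1}^d\binom kr\,[q^\alpha]\CT(f-1)^r.$$
This holds for all $k\geq1$, so it is an identity of polynomials. The linear coefficient of $\binom kr$ is $(-1)^{r-1}/r$. Hence the linear coefficient on the right is $[q^\alpha]\CT\log f$, which must vanish.
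\end{proof}

To pass to functions, we choose the $C_i$ so that they are small with $q$. For each maximal cone of the fan of $Y$, the $D_i$ with $w_i$ outside the cone form a basis of $H^2(Y;\bZ)$ in which nef classes have nonnegative coordinates. Each member of this basis occurs in some $p_a$, and each $w_i$ lies outside some maximal cone. Averaging over the cones, we get $p_a=\sum_{i\geq1}b_{ai}D_i$ with $b_{ai}\geq0$, and $\sum_ab_{ai}>0$ for each $i$. Put $\log C_i=\sum_ab_{ai}\log q_a$. Then
\begin{equation}\label{eq:C}
\sum_{i=1}^{m-1}Q^a_i\log C_i=\log q_a,\qquad C_i\to0\ \text{ as }q\to0.
\end{equation}

\begin{prop}\label{prop:analytic}
The series $\delta_0$, and hence the SYZ map, converges near $q=0$. For small $q$, we have $|f-1|<1$ on the torus $|z_1|=\cdots=|z_{n-1}|=1$, and the average of $\log f$ over this torus is zero.
\end{prop}

\begin{proof}
Consider
$$\Phi(q,\delta)=\sum_{r\geq1}\frac{(-1)^{r-1}}{r}\CT\Big(\delta+\sum_{i\geq1}C_iz^{w_i}\Big)^r.$$
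The $r$-th term is a polynomial in $(q,\delta)$, bounded by $(|\delta|+\sum_i|C_i|)^r$. By \eqref{eq:C}, $\Phi$ is holomorphic near the origin and $\Phi(0,\delta)=\log(1+\delta)$. By the implicit function theorem, the equation $\Phi(q,\delta(q))=0$ has a unique formal solution with $\delta(0)=0$, and this solution converges. By Theorem~\ref{thm:norm}, it is $\delta_0$. The remaining assertions follow, since $\CT$ is the average over the torus.
\end{proof}

\section{Cycles and period integrals}\label{sec:periods}

In this section we attach to each $w_i$ a chain in $\check X=\{uv=f\}$ over which $\check\Omega=\Omega_0\wedge du/u$ integrates to a fixed multiple of $\log C_i$. The linear relations among the $w_i$ then close these chains up into cycles. Throughout, $q$ is small and $\kappa=(-2\pi\bi)^{n-1}$.

\subsection{Chains swept out by tori}

For $r\in\bR^{n-1}$, let $\bT_r$ be the torus on which $|z_j|=e^{r_j}$ for all $j$. A function $U$ without zeros on $\bT_r$ defines an $(n-1)$-cycle
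$$\bT_r(U)=\{(u,v,z)\mid z\in\bT_r,\ u=U(z),\ v=f(z)/U(z)\}\subset\check X.$$
We move these cycles in two ways.
\begin{enumerate}
\item[(A)] For a function $\ell$ on $\bT_r$, the cycles $\bT_r(Ue^{\theta\ell})$ with $0\leq\theta\leq1$ sweep out a chain from $\bT_r(U)$ to $\bT_r(Ue^\ell)$. On it, $\check\Omega=\Omega_0\wedge\ell\,d\theta$. So the integral of $\check\Omega$ is $\kappa$ times the average of $\ell$ over $\bT_r$.
\item[(B)] If $U$ and $f/U$ are both Laurent polynomials, varying $r$ sweeps out a chain from $\bT_r(U)$ to $\bT_{r'}(U)$, even if $U$ has zeros on the way. This chain lies in the image of the holomorphic section $z\mapsto(U,f/U,z)$, which has complex dimension $n-1$. So the integral of $\check\Omega$ is zero.
\end{enumerate}

Fix $i\geq1$. Since $Y$ is Fano, $w_i$ is a vertex of the convex hull of $w_0,\ldots,w_{m-1}$. Choose $r_i\in\bR^{n-1}$ with $\langle r_i,w_j-w_i\rangle<0$ for all $j\neq i$, and write $f=C_iz^{w_i}(1+f_i)$. After scaling $r_i$ by a large factor, depending continuously on $q$, we have $|f_i|<1$ on $\bT_{r_i}$. The exponents of $f_i$ lie in an open half-space, so no positive power of $f_i$ has a constant term. Hence $\log(1+f_i)$ has average zero over $\bT_{r_i}$.

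Let $\Lambda_i$ be the sum of the four chains
$$\bT_0(1)\xrightarrow{\ (A)\ }\bT_0(f)\xrightarrow{\ (B)\ }\bT_{r_i}(f)\xrightarrow{\ (A)\ }\bT_{r_i}(z^{w_i})\xrightarrow{\ (B)\ }\bT_0(z^{w_i}),$$
where $\ell=\log f$ in the first step and $\ell=-\log C_i-\log(1+f_i)$ in the third. The first step contributes zero by Proposition~\ref{prop:analytic}. Therefore
\begin{equation}\label{eq:Lambda}
\partial\Lambda_i=\bT_0(z^{w_i})-\bT_0(1),\qquad\int_{\Lambda_i}\check\Omega=-\kappa\log C_i.
\end{equation}

\subsection{Period integrals}

The boundaries $\partial\Lambda_i$ lie in the $n$-torus
$$\Gamma_0=\{|u|=|z_1|=\cdots=|z_{n-1}|=1\}\subset\check X.$$
In the coordinates $(z,u)$, neither they nor $\check\Omega|_{\Gamma_0}$ depend on $q$. The class of $\bT_0(z^w)-\bT_0(1)$ in $H_{n-1}(\Gamma_0;\bZ)$ is linear in $w$, as one sees by integrating the invariant $(n-1)$-forms. Since $\sum_iQ^a_iw_i=0$, there are chains $R_a$ in $\Gamma_0$, independent of $q$, with
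$$\partial R_a=\sum_{i=1}^{m-1}Q^a_i\,\partial\Lambda_i.$$
As $\int_{\Gamma_0}\check\Omega=(2\pi\bi)^n\neq0$, we may add a constant multiple of $\Gamma_0$ to $R_a$ so that $\int_{R_a}\check\Omega=0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Convergence was shown in Proposition~\ref{prop:analytic}. The chains
$$\Gamma_a=\frac1\kappa\Big(\sum_{i=1}^{m-1}Q^a_i\Lambda_i-R_a\Big),\quad a=1,\ldots,l,$$
are cycles in $\check X=\check X_{\phi(q)}$. They have constant coefficients and vary continuously with $\log q$. By \eqref{eq:Lambda} and \eqref{eq:C},
$$\int_{\Gamma_a}\check\Omega=-\sum_{i=1}^{m-1}Q^a_i\log C_i=-\log q_a.$$
Suppose that $\sum_ac_a\Gamma_a$ bounds a chain in a smooth fiber. The family is a submersion along that fiber and the chain is compact, so the chain can be carried to all nearby fibers. Thus $\sum_ac_a\Gamma_a$ bounds there too. Then $\sum_ac_a\log q_a$ vanishes on an open set, so every $c_a$ is zero.
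\end{proof}

\section{Discussions}\label{sec:discussions}

\subsection{The hypergeometric formula}

The explicit formula for $\delta_0$, which \cite{CLT13} obtains from the mirror theorem, is a consequence of Theorem~\ref{thm:norm}. Factor $1+\delta_0$ out of $f$ and expand the logarithm by the multinomial theorem. With $y=\phi(q)$, equation \eqref{eq:norm} becomes
$$\log(1+\delta_0(q))=\sum_\alpha\frac{(-1)^{D\cdot\alpha}\,(D\cdot\alpha-1)!}{\prod_{i\geq1}(D_i\cdot\alpha)!}\,y^\alpha,$$
where the sum is over the classes $\alpha\neq0$ with $D_i\cdot\alpha\geq0$ for all $i\geq1$.

For example, if $Y=\bP^2$ this gives $1+\delta_0=1-2q+5q^2-\cdots$. The first coefficient can be checked against Section~\ref{sec:euler} by hand. For the class $\alpha$ of a line, $M_\alpha=\bP^1$, $\deg\psi=1$ and $\deg E=-3$. Lemma~\ref{lem:n} gives $n_{\beta_0+\alpha}=-2$, and Theorem~\ref{thm:powers} reads
$$k(k-1)(k-2)-2k=k^3-3k^2.$$

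\subsection{Integral cycles}

The conjecture of Chan, Lau and Leung, as stated in \cite{CLT13}, asks in addition that the $\Gamma_a$ be part of an integral basis, once the volume form is suitably normalized. This is not asserted in the main theorem of \cite{CLT13}, and we do not prove it here. Our construction does show that $\kappa\Gamma_a$ differs from an integral cycle by a constant multiple of $\Gamma_0$. We refer to \cite{RS20} for the periods of integral cycles of this kind in general toric degenerations.

\begin{thebibliography}{FOOO10}

\bibitem[Beh97]{B97}
K. Behrend, \emph{Gromov-Witten invariants in algebraic geometry}, Invent. Math. \textbf{127} (1997), 601--617.

\bibitem[Ber00]{Be00}
A. Bertram, \emph{Another way to enumerate rational curves with torus actions}, Invent. Math. \textbf{142} (2000), 487--512.

\bibitem[Bra04]{Br04}
A. Braverman, \emph{Instanton counting via affine Lie algebras I: Equivariant $J$-functions of (affine) flag manifolds and Whittaker vectors}, CRM Proc. Lecture Notes, vol. 38, Amer. Math. Soc., 2004.

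\bibitem[Cha11]{C11}
K. Chan, \emph{A formula equating open and closed Gromov-Witten invariants and its applications to mirror symmetry}, Pacific J. Math. \textbf{254} (2011), 275--293; arXiv:1006.3827.

\bibitem[CCLT16]{CCLT16}
K. Chan, C.-H. Cho, S.-C. Lau, and H.-H. Tseng, \emph{Gross fibrations, SYZ mirror symmetry, and open Gromov-Witten invariants for toric Calabi-Yau orbifolds}, J. Differential Geom. \textbf{103} (2016), 207--288; arXiv:1306.0437.

\bibitem[CLL12]{CLL12}
K. Chan, S.-C. Lau, and N. C. Leung, \emph{SYZ mirror symmetry for toric Calabi-Yau manifolds}, J. Differential Geom. \textbf{90} (2012), 177--250; arXiv:1006.3830.

\bibitem[CLLT17]{CLLT17}
K. Chan, S.-C. Lau, N. C. Leung, and H.-H. Tseng, \emph{Open Gromov-Witten invariants, mirror maps, and Seidel representations for toric manifolds}, Duke Math. J. \textbf{166} (2017), 1405--1462.

\bibitem[CLT13]{CLT13}
K. Chan, S.-C. Lau, and H.-H. Tseng, \emph{Enumerative meaning of mirror maps for toric Calabi-Yau manifolds}, Adv. Math. \textbf{244} (2013), 605--625; arXiv:1110.4439.

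\bibitem[CO06]{CO06}
C.-H. Cho and Y.-G. Oh, \emph{Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds}, Asian J. Math. \textbf{10} (2006), 773--814.

\bibitem[FOOO10]{FOOO10}
K. Fukaya, Y.-G. Oh, H. Ohta, and K. Ono, \emph{Lagrangian Floer theory on compact toric manifolds I}, Duke Math. J. \textbf{151} (2010), 23--174.

\bibitem[Ful98]{F98}
W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[vGS26]{vGS26}
M. van Garrel and B. Siebert, \emph{From wall structures to closed mirror symmetry. The case of $K_{\bP^2}$}, arXiv:2610.04252.

\bibitem[Gat02]{Ga02}
A. Gathmann, \emph{Absolute and relative Gromov-Witten invariants of very ample hypersurfaces}, Duke Math. J. \textbf{115} (2002), 171--203.

\bibitem[Gat03]{Ga03}
A. Gathmann, \emph{Relative Gromov-Witten invariants and the mirror formula}, Math. Ann. \textbf{325} (2003), 393--412.

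\bibitem[Giv98]{G98}
A. Givental, \emph{A mirror theorem for toric complete intersections}, Topological field theory, primitive forms and related topics, Progr. Math., vol. 160, Birkh\"auser, 1998, pp. 141--175.

\bibitem[GP99]{GP99}
T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999), 487--518.

\bibitem[GS11]{GS11}
M. Gross and B. Siebert, \emph{From real affine geometry to complex geometry}, Ann. of Math. (2) \textbf{174} (2011), 1301--1428.

\bibitem[GS14]{GS14}
M. Gross and B. Siebert, \emph{Local mirror symmetry in the tropics}, Proceedings of the ICM, Seoul, 2014; arXiv:1404.3585.

\bibitem[Lau15]{L15}
S.-C. Lau, \emph{Gross-Siebert's slab functions and open GW invariants for toric Calabi-Yau manifolds}, Math. Res. Lett. \textbf{22} (2015), 881--898; arXiv:1405.3863.

\bibitem[LT99]{LT99}
J. Li and G. Tian, \emph{Comparison of algebraic and symplectic Gromov-Witten invariants}, Asian J. Math. \textbf{3} (1999), 689--728.

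\bibitem[LLY99]{LLY99}
B. Lian, K. Liu, and S.-T. Yau, \emph{Mirror principle III}, Asian J. Math. \textbf{3} (1999), 771--800.

\bibitem[MOY01]{MOY01}
K. Mohri, Y. Onjo, and S.-K. Yang, \emph{Closed sub-monodromy problems, local mirror symmetry and branes on orbifolds}, Rev. Math. Phys. \textbf{13} (2001); arXiv:hep-th/0009072.

\bibitem[RS20]{RS20}
H. Ruddat and B. Siebert, \emph{Period integrals from wall structures via tropical cycles, canonical coordinates in mirror symmetry and analyticity of toric degenerations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{132} (2020), 1--82; arXiv:1907.03794.

\bibitem[Ton18]{T18}
D. Tonkonog, \emph{String topology with gravitational descendants, and periods of Landau-Ginzburg potentials}, arXiv:1801.06921.

\bibitem[Vis89]{V89}
A. Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. \textbf{97} (1989), 613--670.

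\end{thebibliography}

\end{document}
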